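# Hill shares with two largest items, and the exact Hill share for goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hill's share is the worst minimax share (for bads) or maximin share (for goods) consistent with an agent's largest item. Li, Li and Liu recently proved that for bads it can be given to all agents simultaneously, in $O(m^3)$ time. We prove that the smaller share conditioned on the *two* largest items is still a simultaneous guarantee, for every number of agents. The gain can approach a factor of 2, the largest possible. For $n\ge3$ agents, when the second cost is used as an upper bound, we determine the share and attain it in $O(nm\log m)$ time. We also settle the open problem for goods: we find the exact Hill share in closed form and attain it for all agents in the same time.

## 1. Introduction

There are $n$ agents and $m$ indivisible items. Each agent has a nonnegative additive valuation $v$ of total 1. Write $\alpha_i\ge\beta_i$ for agent $i$'s two largest item values.

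For bads, $\mathrm{MMS}_n(v)$ is the minimum, over partitions into $n$ bundles, of the largest bundle cost. For goods it is the maximum of the smallest bundle value. A share is a *guarantee* if every instance has an allocation meeting it for all agents. MMS is not a guarantee in either setting [4]. The exact Hill shares are

$$
\Delta_n(\alpha)=\sup_v \mathrm{MMS}_n(v)\quad\text{(bads)},\qquad G_n(\alpha)=\inf_v \mathrm{MMS}_n(v)\quad\text{(goods)}.
$$

Here $v$ ranges over normalized valuations, on any finite item set, whose largest item has value exactly $\alpha$.

### Previous results

**Bads.** Li, Moulin, Sun and Zhou [10] computed $\Delta_n$ and proved that its monotone closure is a guarantee. Li, Li and Liu [9] proved that $\Delta_n$ itself is a guarantee, attainable in $O(m^3)$ time. To my knowledge this is the strongest previous result on Hill shares for bads.

**Goods.** Hill [6] and Demko and Hill [3] gave a monotone lower bound $V_n\le G_n$. Markakis and Psomas [11] attained $V_n(\alpha_i)$ for all agents in polynomial time. Gourvès, Monnot and Tlilane [5] improved $V_n$ to a guarantee $W_n$. For two agents, $G_2=1-\Delta_2$ [10]. For $n\ge3$, computing $G_n$ is stated as open in [10], and whether it is a guarantee is stated as open in [9].

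### New results

For bads, define two refinements of $\Delta_n$.

- $H_n(\alpha,\beta)$ is the supremum of $\mathrm{MMS}_n(v)$ over normalized $v$ whose two largest costs are exactly $\alpha$ and $\beta$.
- $\overline H_n(\alpha,\beta)$ is the supremum when one item costs exactly $\alpha$ and all others cost at most $\beta\le\alpha$.

Thus $H_n(\alpha,\beta)\le \overline H_n(\alpha,\beta)\le\overline H_n(\alpha,\alpha)=\Delta_n(\alpha)$.

**Theorem 1.** For every $n\ge2$, every instance of bads has an allocation with $v_i(A_i)\le H_n(\alpha_i,\beta_i)$ for all $i$.

**Theorem 2.** Let $n\ge3$ and $0<\beta\le\alpha$. Put $x_N=\min\{\beta,(1-\alpha)/N\}$. Then

$$
\overline H_n(\alpha,\beta)=\max_{1\le N\le 4(1-\alpha)/\beta}\ \min_{0\le j\le N}\ \max\left\{\alpha+jx_N,\ \left\lceil\frac{N-j}{n-1}\right\rceil x_N\right\},
\tag{1}
$$

where $N$ and $j$ are integers and an empty maximum means $\alpha$. An allocation with $v_i(A_i)\le\overline H_n(\alpha_i,\beta_i)$ for all $i$ can be found in $O(nm\log m)$ time.

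**Theorem 3.** Let $n\ge3$. If $\alpha\ge\frac1{n-1}$, then $G_n(\alpha)=0$. Otherwise let $k\ge1$ be the integer with $\frac1{n(k+1)-1}\le\alpha<\frac1{nk-1}$. Then

$$
G_n(\alpha)=\min\left\{1-k(n-1)\alpha,\ \ \frac{k(1-\alpha)}{n(k+1)-3},\ \ \alpha+\frac{(k-1)(1-\alpha)}{n(k+1)-2}\right\}.
\tag{2}
$$

Every instance of goods has an allocation with $v_i(A_i)\ge G_n(\alpha_i)$ for all $i$, and one can be found in $O(nm\log m)$ time.

Section 6 shows that the goods analogue of $\overline H_n$ is also a guarantee. It also attains $\Delta_2$ and $G_2$ in $O(m\log m)$ time, so the running time of [9] improves for every $n$. As in [9], time counts arithmetic operations and comparisons.

**Size of the improvement.** By [10], $\Delta_n(1/n)=2(n-1)/n^2$. Placing the largest item first and then always filling a cheapest bundle gives $\overline H_n(1/n,\beta)\le1/n+\beta$. The ratio therefore approaches 2 when $n$ is large and $\beta\ll1/n$. No guarantee can gain more, because every guarantee is at least $\mathrm{MMS}_n(v)$, and $\Delta_n(\alpha)\le 1/n+\alpha\le2\,\mathrm{MMS}_n(v)$.

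The two refinements also differ from each other: $H_3(0.3,0.3)=2/5$, whereas $\overline H_3(0.3,0.3)=7/15$.

For goods, identical valuations show that $G_n$ is the best possible guarantee depending only on $n$ and $\alpha$. The first term of (2) already appears in Hill's $V_n$.

**Method.** The algorithms of [9, 10] give away the largest item first. We hold it back, and track how far each departing bundle is from the targets of the remaining agents.

## 2. Preliminaries

By the standard ordered-instance reduction [2, 7], we may assume that all agents rank the items in the same order, largest first. An allocation of the sorted instance converts into an allocation of the original instance that is no worse for anyone. The reduction takes $O(nm\log m)$ time.

Call the first item the **head** and the other items the **tail**. Each agent has a target $d$. She *accepts* a bundle if its cost is at most $d$ (bads) or its value is at least $d$ (goods), and otherwise *rejects* it. We omit the agent's index when she is fixed. We write $[r,t]$ for positions $r,\dots,t$ of a sorted list, padded with zero items when necessary.

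The first lemma is a variant of the lone-divider argument of Kuhn [8] and Aigner-Horev and Segal-Halevi [1]. It applies to both goods and bads.

**Lemma 4.** Suppose one agent accepts all bundles of some $n$-partition. Then one of the following holds.

- There is an allocation in which everyone accepts her bundle.
- For some $1\le q\le n-1$, we can give $q$ agents disjoint acceptable subsets of the tail, each rejected by all the other $n-q$ agents.

*Proof.* Call that agent the divider, and consider her $n-1$ bundles that avoid the head. For a set $Y$ of these bundles, let $\Gamma(Y)$ be the set of agents who accept some member of $Y$.

Suppose $|\Gamma(Y)|>|Y|$ for every nonempty $Y$. Hall's theorem then matches these bundles to the agents other than the divider, and the divider takes the last bundle.

Otherwise take an inclusion-minimal nonempty $Y$ with $|\Gamma(Y)|\le|Y|$. Since $\Gamma(Y)\neq\varnothing$, minimality gives $|\Gamma(Y)|=|Y|$ and Hall's condition on $Y$. Match $Y$ to $\Gamma(Y)$. ∎

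**Lemma 5.** Let $Q$ be a sorted set of items, each of cost at most $b$. Let $c,d\ge0$ satisfy $E:=c+d-v(Q)\ge b/2$. In linear time we can find $J\subseteq Q$ with $v(J)\le c$ and $v(Q\setminus J)\le d$, if such a set exists. If none exists, there is $\mu\in(b/2,b]$ such that:

1. $v(Q)\ge\mu\,(\lfloor c/\mu\rfloor+\lfloor d/\mu\rfloor+1)$;
2. every subset of $Q$ of cost above $d$ has more than $d/\mu$ items.

*Proof.* We need $v(J)\in[c-E,c]$. Call an item *big* if it costs more than $E$, and *small* otherwise. Two big items differ by less than $b-E\le E$. Let there be $h$ big items, and let $j\le h$ be maximal such that the $j$ cheapest big items cost at most $c$ in total.

Start with these $j$ items. Slide this window one position at a time until it consists of the $j$ most costly items. Then add the small items one by one. Each move raises the cost by at most $E$, so the first set to reach $c-E$ is a solution.

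Suppose none reaches $c-E$. Since $v(Q)\ge c-E$, we have $j<h$. Every set with at most $j$ big items costs less than $c-E$, and every other set costs more than $c$. So there is no solution. Taking complements, a set costs more than $d$ exactly when it has at least $h-j$ big items.

Let $\mu$ be the mean cost of the big items. Considering the cheapest big items gives $(j+1)\mu>c$ and $(h-j)\mu>d$. Both conclusions follow, using $v(Q)\ge h\mu$. ∎

### Notation for bads

Fix an agent with head cost $\alpha$ and target $d\ge\alpha$. Let her tail have total cost $R$, with each tail item costing at most $p$, where $0<p\le\alpha$. Normalization is not needed here. Put

$$
c=d-\alpha,\quad k=\lfloor d/p\rfloor,\quad u=\frac d{k+1},\quad g=\max\{0,\lceil c/u\rceil-1\},\quad \rho=c-gu,
$$

$$
C_n(x)=\lfloor c/x\rfloor+(n-1)\lfloor d/x\rfloor,\qquad D=c+(n-1)d-R.
$$

Thus $C_n(x)$ counts the items of cost $x$ that fit, together with the head, into $n$ bundles of capacity $d$. The number $D$ is the total slack. We have

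$$
\frac p2\le\frac{kp}{k+1}\le u<p,\qquad \lim_{x\downarrow u}C_n(x)=g+(n-1)k.
$$

Also $g\le k-1$, because $c\le d-p<ku$. Finally $\rho\ge0$, with strict inequality if $g\ge1$.

The **waste** of a bundle $B$ is $w=d-v(B)$. After $t$ bundles with wastes $w_1,\dots,w_t$ are removed, the remaining items cost

$$
(n-t)d-D+w_1+\dots+w_t. \tag{3}
$$

Suppose $B$ has $\ell$ items, each at least as costly as an item $z\notin B$, and the agent rejects $B\cup\{z\}$. Then $w<v(z)$ and $w\le d-\ell v(z)$. Hence

$$
w<v(z)\qquad\text{and}\qquad w<\frac d{\ell+1}. \tag{4}
$$

When no remaining agent accepts the whole remaining tail, a **prefix step** takes the longest prefix of it that some remaining agent accepts, and gives it to such an agent, who leaves. This is the moving-knife step of [9, 10], applied to the tail. An agent accepts any $k$ tail items, so by (4) a prefix step has waste below $u$ for every agent present.

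## 3. The algorithm for bads

**Proposition 6.** Let $n\ge3$. Suppose every agent, with her own parameters, satisfies

$$
R<x\,(C_n(x)+1)\qquad\text{for all }x\in(p/4,p]. \tag{T$_n$}
$$

Then an allocation acceptable to everyone exists and can be found in $O(nm\log m)$ time.

Condition $(\mathrm T_n)$ is equivalent to

$$
D>(c\bmod x)+(n-1)(d\bmod x)-x\qquad\text{for all }x\in(p/4,p]. \tag{5}
$$

Letting $x\downarrow u$ gives

$$
R\le((n-1)k+g+1)u,\qquad D\ge(n-2)u+\rho. \tag{6}
$$

We need one more consequence.

**Lemma 7.** Put $u'=d/(k+2)$. If $n\ge3$, $g\ge2$ and $(\mathrm T_n)$ holds, then $D\ge p+(n-3)u'$.

*Proof.* Here $k\ge3$, so $2u'\ge d/k\ge p$. Put $\delta=u-u'=u/(k+2)$. Then

$$
p-u\le u/k=\delta+2\delta/k\le2\delta.
$$

If $\rho\ge p-u$, then (6) suffices. So assume $\rho<p-u$.

Suppose first that $\rho<2\delta/k$. Let $x\downarrow c/g=u+\rho/g$ in (5); this point lies in $(u,p)$. We obtain

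$$
D\ge(n-1)(u-k\rho/g)\ge(n-1)u'\ge p+(n-3)u'.
$$

Now suppose $\rho\ge2\delta/k$, so that $u+\delta+\rho\ge p$. If $n\ge4$, then (6) gives $D\ge u+\delta+\rho+(n-3)u'$, as required.

If $n=3$, note that $0<c-gu'=g\delta+\rho<(k+1)\delta=u'$. Letting $x\downarrow u'$ in (5) gives $D\ge u'+g\delta+\rho\ge u+\delta+\rho\ge p$. ∎

### The procedure

While at least three agents remain, number the remaining tail items $1,2,\dots$ and do the following. "Someone" always means a remaining agent, and an agent leaves when she receives a bundle.

1. If someone accepts the whole remaining tail, give it to her, give the head to another agent, and stop.
2. Let $s$ be maximal such that someone accepts $[1,s]$. Let $r\ge2$ be minimal such that someone accepts $[r,r+s]$.
3. Perform a **window step** if none has yet been performed, $r\le s+1$, and at least two remaining agents accept $[1,s]$:
   - If someone accepts the whole suffix starting at $r$, give it to her. Give $[1,r-1]$ to a different agent who accepts $[1,s]$, give the head to a third agent, and stop.
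   - Otherwise take the largest $t$ such that someone accepts $[r,t]$, and give her this interval.
4. If the conditions in step 3 fail, perform a prefix step.

When two agents remain, one cuts the remaining items into two bundles and the other chooses. If the last step was a window step, the cutter is an agent who accepted $[1,s]$ in that step; at least one such agent remains. Otherwise either agent cuts.

### Proof of Proposition 6

The early stops give acceptable allocations. So suppose that $n-2$ steps have been performed, leaving the head and a set $Q$ of tail items.

By (4), every step has waste below $u$ for each of the last two agents. By (3) and (6), the remaining items cost the chooser at most $2d$, so she accepts the cheaper bundle.

From now on all quantities refer to the cutter. We must find $J\subseteq Q$, to go with the head, such that

$$
v(J)\le c\qquad\text{and}\qquad v(Q\setminus J)\le d.
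$$

We may assume $v(Q)>d$. Define a *virtual* step $n-1$ that removes the longest prefix of $Q$ that she accepts. Its waste is also below $u$. By (3), the rest of $Q$ is a valid $J$ whenever

$$
w_1+\dots+w_{n-1}\le D. \tag{7}
$$

If some $w_i<0$, the sum is at most $(n-2)u$, and (7) follows from (6). So assume that **the cutter accepts every removed bundle**.

**Case 1: step $i$ is a window step.** In the numbering of that step, let $x$ and $y$ be the costs of items $r-1$ and $r+s$. She rejects $[r-1,r+s-1]$, and the removed bundle contains $[r,r+s]$. Hence $w_i<x-y$.

Step $i+1$, real or virtual, removes all of $[1,r-1]$, because an agent who accepts $[1,s]$ takes part in it. Every item left afterwards costs at most $y$. By (4), $w_{i+1}<y$, and therefore

$$
w_i+w_{i+1}<x\le p. \tag{8}
$$

*Suppose $i>1$.* Step $i-1$ removed at least $k$ items, each of cost at least $x$. If $x>u$, then $w_{i-1}+x\le d-(k-1)x\le2u$. If $x\le u$, the same bound follows from $w_{i-1}<u$. So steps $i-1$, $i$ and $i+1$ waste at most $2u$ together. The total waste is at most $(n-2)u$, and (7) holds.

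*Suppose $i=1$.* She accepts $[r,r+s]$ and $s\ge k$, so $y\le d/(s+1)\le u$. Each of steps $3,\dots,n-1$ therefore removes at least $k+1$ items and has waste below $u'$. If $g\ge2$, then (8) and Lemma 7 give (7).

If $g\le1$, then (6) gives

$$
v(Q)=R-(n-2)d+w_1+\dots+w_{n-2}\le(k+g)u+w_{n-2}.
$$

Since $v(Q)>d=(k+1)u$, this forces $g=1$, and so $c>u$. Let $z\in Q$ be the item immediately after the bundle of step $n-2$. Then $w_{n-2}<v(z)\le y\le u<c$, so $J=\{z\}$ works.

**Case 2: there is no window step.** In every real step both the cutter and the recipient accept $[1,s]$. So $r>s+1$, and nobody accepts $[s+1,2s+1]$. The cutter does accept $[s+1,2s]$. Consequently all $n-1$ steps remove the same number $s$ of items, and the first $s+1$ items of $Q$ cost more than $d$.

Put $\lambda=d/(s+1)$. If $\lambda\le u/2$, then (4) bounds the total waste by $(n-1)u/2\le(n-2)u$, and (7) holds. So assume $\lambda>u/2\ge p/4$.

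Let $b$ be the largest cost in $Q$. Then $\lambda<b\le\min\{p,d/s\}$ and $R\ge v(Q)+(n-2)sb$. For $x\in(\lambda,b]$ we have $\lfloor d/x\rfloor=s$. Thus $(\mathrm T_n)$ and $n\ge3$ give

$$
v(Q)<(s+1+\lfloor c/x\rfloor)\,x-s(b-x)\qquad(\lambda<x\le b). \tag{9}
$$

Let $j=\lim_{x\downarrow\lambda}\lfloor c/x\rfloor$. Then $j\le s$, and

$$
v(Q)\le d+j\lambda-s(b-\lambda). \tag{10}
$$

Since $v(Q)>d$, we have $j\ge1$. The first $j$ items of $Q$ cost more than $j\lambda$, because the first $s+1$ have mean above $\lambda$. If they cost at most $c$, they form a valid $J$ by (10).

Otherwise $\xi=c/j$ lies in $(\lambda,b)$. Put $E=c+d-v(Q)$. Inequality (10), and inequality (9) with $x\downarrow\xi$, give respectively

$$
E\ge j(\xi-\lambda)+s(b-\lambda),\qquad E\ge\lambda-s(\xi-\lambda)+s(b-\xi).
$$

Adding these,

$$
2E\ge\lambda+j(\xi-\lambda)+2s(b-\xi)\ge b.
$$

So Lemma 5 applies. Suppose it finds no $J$. Its second conclusion, applied to the first $s+1$ items of $Q$, gives $\mu>\lambda$. Its first conclusion then contradicts (9) at $x=\mu$. Hence it finds $J$.

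**Running time.** If $m\le n$, give each agent at most one item. Otherwise, each step uses a constant number of binary searches per agent on prefix sums. These sums need to be recomputed only once, after the window step. The final cut takes $O(m)$ time. The total, including sorting, is $O(nm\log m)$. ∎

### Proof of Theorem 2

Let $d$ be the right side of (1), and put $p=\beta$ and $R=1-\alpha$.

The inner minimum in (1) is the minimax share of the head together with $N$ items of cost $x_N$. Adding items of cost at most $\beta$ to reach total 1 cannot lower that share. Hence $d\le\overline H_n(\alpha,\beta)$.

Next let $x\in(\beta/4,\beta]$ and $N=\lfloor R/x\rfloor$. If $N\ge1$, then $N$ occurs in (1) and $x\le x_N$, so $N\le C_n(x)$. This inequality is trivial for $N=0$. Thus $(\mathrm T_n)$ holds. Proposition 6, applied to identical agents, gives $\overline H_n(\alpha,\beta)\le d$. This proves (1).

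For the algorithm, an agent with $\beta_i=0$ has target 1 and can take everything. Otherwise $(1-\alpha_i)/\beta_i\le m$. Each inner minimum in (1) can be found by binary search, since one term is nondecreasing in $j$ and the other is nonincreasing. So all targets are computed in $O(nm\log m)$ time, and Proposition 6 finishes the proof. ∎

## 4. Proof of Theorem 1

For $n=2$, one agent cuts according to her minimax partition and the other chooses. An agent with $\beta_i=0$ can take everything. So assume $n\ge3$ and $\beta_i>0$ for all $i$.

Fix an agent, and put $d=H_n(\alpha,\beta)$ and $p=\beta$. For $0<x\le p$, consider the valuation consisting of items of costs $\alpha$ and $p$, then $\lfloor(R-p)/x\rfloor$ items of cost $x$, and one smaller remainder. It fits into $n$ bundles of capacity $d$. It still fits after the cost $p$ is lowered to $x$. Hence

$$
R<p+x\,C_n(x)\qquad(0<x\le p). \tag{11}
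$$

Letting $x\downarrow u$ gives

$$
R\le p+((n-1)k+g)u,\qquad D\ge(n-1)u-p. \tag{12}
$$

Apply Lemma 4 to any agent's minimax partition. Either we are done, or $q\ge1$ agents leave with tail bundles that all others reject. Fix a remaining agent. Let $R'<R-qd$ be her cost for the remaining tail. Her new slack satisfies

$$
D':=c+(n-q-1)d-R'>D\ge(n-1)u-p. \tag{13}
$$

**Suppose $q\ge2$.** Then $D'\ge(n-3)u\ge(n-q-1)u$. Perform $n-q-1$ prefix steps and give the last agent everything left. Each step has waste below $u$, so she accepts by (3). If at some stage an agent accepts the whole remaining tail, finish as in step 1 of the procedure.

**Suppose $q=1$.** We claim that the remaining tail satisfies $(\mathrm T_{n-1})$ for this agent, unless $(n,k)=(3,2)$. Fix $0<x\le p$.

If $k=1$, then $g=0$ and $d=2u$, so (12) gives $R'<(n-1)u$. Since $x\lfloor d/x\rfloor\ge d/2=u$,

$$
x(C_{n-1}(x)+1)\ge x(\lfloor d/x\rfloor+1)+(n-3)x\lfloor d/x\rfloor>(n-1)u>R'.
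$$

If $k\ge2$ and $(n,k)\ne(3,2)$, then $k(n-2)\ge n$. Together with (13) and $u\ge kp/(k+1)$, this gives

$$
D'\ge(n-2)p/2. \tag{14}
$$

Put $f=d\bmod x$. If $f\ge p-x$, then (11) gives

$$
R'<p+xC_n(x)-d=p-f+xC_{n-1}(x)\le x(C_{n-1}(x)+1).
$$

Otherwise $f<\min\{x,p-x\}\le p/2$, and (14) gives

$$
x(C_{n-1}(x)+1)>c+(n-2)(d-f)\ge c+(n-2)d-D'=R'.
$$

This proves the claim. For $n\ge4$, Proposition 6 now completes the allocation.

**It remains to treat $n=3$ and $q=1$.** Two agents remain, and they cut and choose. The chooser is satisfied because her slack $D'$ is nonnegative. The cutter must split the remaining tail into parts of costs at most $c$ and $d$.

If $k=1$, then $R'<2u=d$, and the split is trivial. If $k\ge3$, then (14) lets us apply Lemma 5 with $b=p$. A failure would contradict $(\mathrm T_2)$.

Let $k=2$, so that $d=3u$ and $g\le1$. By (12), $R'<p+(1+g)u$. If $g=0$, then $R'<d$ and we are done. If $g=1$, put $\varepsilon=p-u$. Then $R'<d+\varepsilon$ and $c>u\ge2\varepsilon$. Consider the remaining tail items of cost at most $c$.

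- If their total is at least $\varepsilon$, some subset has cost in $[\varepsilon,c]$: take a single item in that range, or accumulate items cheaper than $\varepsilon$. Put this subset with the head.
- Otherwise put all of them with the head. It suffices to show that at most two items are left, since $2p\le d$. If three were left, then $c<p$ and $R>d+3c$. Letting $x\downarrow c$ in (11) gives $R\le p+4c$. Hence $d<p+c<2p$, a contradiction.

In both cases the cutter has a valid split. ∎

## 5. Goods: proof of Theorem 3

If $\alpha\ge1/(n-1)$, some valuation with largest item $\alpha$ has at most $n-1$ positive items, so $G_n(\alpha)=0$.

Otherwise let $k$ be as in Theorem 3, and let $d$ be the right side of (2). The notation for bads is no longer in force. We first note that

$$
(k-1)\alpha<d\le k\alpha. \tag{15}
$$

The third term of (2) is at most $k\alpha$, because $\alpha\ge1/(n(k+1)-1)$. All three terms exceed $(k-1)\alpha$. This follows from $1-\alpha>(nk-2)\alpha$ and the inequalities

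$$
k(nk-2)>(k-1)(n(k+1)-3),\qquad (k-1)(nk-2)>(k-2)(n(k+1)-2).
$$

### The upper bound $G_n(\alpha)\le d$

*First term.* Take $nk-1$ items of value $\alpha$, and split the remaining value into pieces of value at most $\alpha$. In any partition, some bundle has at most $k-1$ of the first $nk-1$ items. It is worth at most $(k-1)\alpha+1-(nk-1)\alpha=1-k(n-1)\alpha$.

*Third term.* Take the head and $n(k+1)-2$ equal items, each of which is worth at most $\alpha$. Some bundle has at most $k$ items, so its value is at most the third term.

*Second term.* Put $y=(1-\alpha)/(n(k+1)-3)$. If $y>\alpha$, this term exceeds $k\alpha$ and is not the minimum. Otherwise take the head and $n(k+1)-3$ items of value $y$, and suppose every bundle is worth more than $ky$. The $n-1$ bundles without the head each need $k+1$ items. This leaves at most $k-2$ items to go with the head, which is impossible if $k=1$. If $k\ge2$, then (15) gives $y>\alpha/2$. The head's bundle is then worth at most $\alpha+(k-2)y<ky$, a contradiction.

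### The allocation

Give each agent the target stated in Theorem 3. For an agent with $d>0$, put

$$
S=1-nd,\qquad\theta=\frac S{n-1},\qquad u=\frac dk,\qquad x=\frac{d-\alpha}{k-1}\quad(\text{if }k\ge2).
$$

The three upper bounds on $d$ in (2) rearrange to

$$
\theta\ge k\alpha-d,\qquad S\ge\alpha+(n-3)u,\qquad\theta\ge2x-\alpha\quad(\text{if }k\ge2). \tag{16}
$$

If $k\ge2$, then $u>\alpha/2$ by (15), so the middle inequality gives $\theta\ge\alpha/2$.

If all targets are zero, any allocation works. Otherwise, first dismiss each agent with target zero, counting this as a step with an empty bundle. Then repeat the following. Number all remaining items $1,2,\dots$, including the head if it remains. Let $s$ be minimal such that someone accepts $[1,s]$.

- If one agent remains, give her everything and stop.
- If the head and exactly two agents remain, they cut and choose as described below, and we stop.
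- If the head and at least three agents remain, give $[2,s+1]$ to someone who accepts it, if possible (a *shifted step*). Otherwise give $[1,s]$ to someone who accepts it (the *head step*).
- If the head is gone and at least two agents remain, give $[1,s]$ to someone who accepts it (an *ordinary step*).

Fix a remaining agent, and call $v(B)-d$ the **excess** of a bundle $B$. We need three bounds.

**(a)** *If the head remains and she rejects $[1,s-1]$, then $[2,s+1]$ has excess at most $\theta$.*

For $s\le k$, the excess is at most $k\alpha-d\le\theta$. For $s\ge k+1$, she rejects the head alone, so $k\ge2$. The items $[2,s-1]$ number at least $k-1$ and total less than $d-\alpha$. Items $s$ and $s+1$ are therefore each worth less than $x$. The excess is below $2x-\alpha\le\theta$.

**(b)** *A head step or an ordinary step has excess at most $\max\{\theta,u\}$.*

For $s\le k$, the excess is at most $k\alpha-d\le\theta$. She rejects $[1,s-1]$, so the excess is always below the value of item $s$. For $s\ge k+1$, that value is below $d/(s-1)\le u$.

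**(c)** *The head step has excess below $\alpha$. So do the head step and the following step together.*

Let $y$ be the value of item $s+1$ in the head step. She rejects $[2,s+1]$, so $[1,s]$ has excess below $\alpha-y$. The following step has excess below the value of its last item, which is at most $y$.

We claim that the total excess of the bundles given to other agents never exceeds $S$. If $u\le\theta$, or if no head step has occurred, there are at most $n-1$ excesses, each at most $\theta$. Otherwise, note that the head step is among the first $n-2$ steps. Apart from it and its successor there are at most $n-3$ steps, each with excess at most $u$. By (c) and (16), the total is at most $\alpha+(n-3)u\le S$.

Consequently, whenever $q$ agents remain, each values the remaining items at least $qd$. By induction, $s$ always exists, and a single last agent is satisfied.

It remains to describe the cut. All $n-2$ earlier steps had excess at most $\theta$, so each of the two agents values the remaining items at least $2d+\theta$. The chooser is therefore satisfied. The cutter needs a set with excess in $[0,\theta]$.

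If $k=1$, the head alone works, by (15) and (16). If $k\ge2$, let $s$ be minimal such that she accepts $[1,s]$. If she accepts $[2,s+1]$, that set works by (a). Otherwise let $y$ be the value of item $s+1$.

- If $y\ge\alpha/2$, then $[1,s]$ has excess below $\alpha-y\le\theta$.
- If $y<\alpha/2$, extend $[2,s+1]$ to the right until she accepts it. This happens because the remaining tail is worth at least $2d-\alpha>d$. The excess is below $y<\theta$.

Every agent thus receives her target. Applying this to identical agents gives $G_n(\alpha)\ge d$, which proves (2).

If $m<n$, all targets are zero. Otherwise each step takes $O(n\log m)$ time using prefix sums, and the total time is $O(nm\log m)$. ∎

## 6. Complements

### A second parameter for goods

Let $\overline G_n(\alpha,\beta)$ be the infimum of the maximin share over normalized valuations with one item of value $\alpha$ and all others of value at most $\beta\le\alpha$. Clearly $\overline G_n(\alpha,\beta)\ge G_n(\alpha)$.

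**Proposition 8.** For every $n\ge2$, every instance of goods has an allocation with $v_i(A_i)\ge\overline G_n(\alpha_i,\beta_i)$ for all $i$.

*Proof.* Apply Lemma 4 to any agent's maximin partition. Unless we are done, $q\ge1$ agents leave with tail bundles that all others reject. Fix a remaining agent. Her target $d$ is positive, and so is her $\beta$. Put

$$
R=1-\alpha,\quad c=\max\{d-\alpha,0\},\quad k=\lceil d/\beta\rceil,\quad U=\max\{k\beta-d,\ d/k\}.
$$

For $0<x\le\beta$, consider the valuation whose tail consists of items of value $x$ and one smaller remainder. It has a partition into $n$ bundles worth at least $d$. At least $n-2$ of these contain neither the head nor the remainder. Hence $R\ge c+d+(n-2)x\lceil d/x\rceil$. Taking $x=\beta$, and also letting $x\uparrow d/k$, gives

$$
R\ge c+(n-1)d+(n-2)U. \tag{17}
$$

Now, $n-q-1$ times, take the shortest prefix of the remaining tail that someone accepts and give it to her. As in (b), each such prefix has excess at most $U$ for every remaining agent. The first $q$ bundles had negative excess, and $n-q-1\le n-2$. So (17) shows that every step is possible and that the last agent values the leftover tail at least $c$. She takes it together with the head. ∎

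### Two agents in $O(m\log m)$ time

It suffices to find a cut in which both sides have value at most $\Delta_2(\alpha)$. Since $G_2=1-\Delta_2$, the same cut serves for goods and bads.

For $\alpha\le1/5$, the formula of [10] is

$$
\Delta_2(\alpha)=\max\left\{(h+1)\alpha,\ \frac{(h+2)(1-\alpha)}{2(h+1)}\right\},\qquad h=\left\lfloor\frac{1-\alpha}{2\alpha}\right\rfloor\ge2.
$$

Averaging the two terms with weights $1$ and $h+1$ gives $2\Delta_2(\alpha)-1\ge h\alpha/(h+2)\ge\alpha/2$, a bound observed in [9]. Apply Lemma 5 to all the items, with $c=d=\Delta_2(\alpha)$. A valid cut exists by the definition of $\Delta_2$, so the lemma finds one.

For $\alpha>1/5$, scan the tail and merge it into consecutive groups of value at most $\alpha$, starting a new group only when necessary. Any two consecutive groups total more than $\alpha$, and the tail totals less than $4\alpha$. So there are at most seven groups. The merged valuation still has largest item $\alpha$, so its best bipartition is a valid cut. It can be found in constant time.

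### What remains open

Theorem 1 and Proposition 8 are existence results, since their proofs start from one agent's optimal partition. I do not prove polynomial-time versions of them. For goods, I do not treat the share that fixes the second largest value exactly.

Conditioning on more and more items must eventually fail. For three agents and nine bads, fixing all nine costs gives the minimax share, which is not a guarantee [4]. Theorem 1 shows that two costs can always be fixed. The largest such number, as a function of $n$, is open.
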